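\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Scal}{\operatorname{R}}
\newcommand{\Ric}{\operatorname{Rc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\II}{\mathrm{II}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Isoperimetric regions of prolate spheres]{Isoperimetric regions of prolate spheres of revolution in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

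\section{Introduction}

\emph{Which regions of an ellipsoid have the least boundary area for their volume?} For a prolate ellipsoid of revolution, the natural guess is a cap about one of the two tips. This has been known for surfaces for about twenty-five years. To our knowledge, it has remained open in every higher dimension, even for ellipsoids that are nearly round.

The closed manifolds of dimension at least three whose isoperimetric regions are known for all volumes tend to be homogeneous, such as the round spheres, certain products \cite{PR}, and the real projective spaces \cite{Viana}. In this paper we solve the isoperimetric problem for an infinite-dimensional family of inhomogeneous metrics on $\S^n$. The terms in our main theorem are defined in Section \ref{sec:def}.

\begin{theorem} \label{thm:main}
Let $n \geq 3$ and let $g$ be a smooth rotationally symmetric metric on $\S^n$ with positive sectional curvature. Assume that the scalar curvature of $g$ is non-increasing along the meridians from each pole to the equator. For every $V \in (0, \vol_g(\S^n))$, at least one of the two polar caps of volume $V$ is an isoperimetric region. If neither pole has a neighborhood on which the scalar curvature is constant, then every isoperimetric region is a polar cap.
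\end{theorem}

We do not assume that $g$ is symmetric across the equator. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof} from the volume comparison in Theorem \ref{thm:comparison}.

\begin{corollary} \label{cor:ellipsoid}
Let $n \geq 3$ and $E_b = \{(x, x_{n+1}) \in \R^n \times \R : |x|^2 + b^{-2} x_{n+1}^2 = 1\}$. If $b > 1$, the isoperimetric regions of $E_b$ are exactly the sets $E_b \cap \{ \pm x_{n+1} > c\}$ with $|c| < b$. If $0<b < 1$, none of these sets is isoperimetric.
\end{corollary}

The isoperimetric problem on surfaces of revolution with monotone Gauss curvature was studied by I. Benjamini and J. Cao \cite{BC}, P. Pansu \cite{Pansu}, P. Topping \cite{Topping}, F. Morgan, M. Hutchings, and H. Howards \cite{MHH}, and M. Ritor\'e \cite{Ritore}. The last two papers include spheres with an equatorial symmetry. The arguments for surfaces use the Gauss--Bonnet theorem or the first integral of the equation for curves of constant geodesic curvature.

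In higher dimensions, write the metric as $dr^2 + \phi(r)^2 g_{\S^{n-1}}$. H. Bray \cite{Bray} showed that the centered spheres of the Schwarzschild manifold are isoperimetric. His method was extended to other metrics with non-decreasing $\phi$ by H. Bray and F. Morgan \cite{BM}. Cones were treated by F. Morgan and M. Ritor\'e \cite{MR}. M. Muratori and B. Volzone \cite{MV} point out that it is not understood which rotationally symmetric manifolds have isoperimetric centered balls; see \cite{Banerjee} for recent necessary conditions in non-positive curvature. Theorem \ref{thm:main} goes beyond the closest results we know of in the following ways:
\begin{enumerate}[(i)]
\item It extends the solution for positively curved spheres whose curvature decreases away from the poles in \cite{MHH, Ritore} to all dimensions, and it does so without equatorial symmetry.
\item S. Brendle's Alexandrov theorem \cite{Brendle} applies to the metrics in Theorem \ref{thm:main}, but only to hypersurfaces contained in an open hemisphere. It says nothing about boundaries that cross the equator. These are our main concern.
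\item P. Guan, J. Li, and M.-T. Wang \cite{GLW} proved that the slices $\{r = \text{const}\}$ minimize area for their volume \emph{among radial graphs}, provided that $0 \leq (\phi')^2 - \phi \phi'' \leq 1$; see also S. Montiel \cite{Montiel}. Our metrics satisfy this condition, and we allow all sets of finite perimeter as competitors.
\end{enumerate}

Our method comes from the work of M. Eichmair and J. Metzger \cite{EM} on asymptotically flat manifolds. In \cite[Section 3]{EM}, refining \cite{Bray}, they write the metric inside a centered sphere as a conformal enlargement of a model metric that agrees with it to first order along that sphere. In \cite[Section 5]{EM}, following \cite{Metzger}, they deform the metric to a model and follow the surfaces along the way. We combine these two ideas. Our models are round spheres, and we deform $g$ by replacing larger and larger polar caps by round ones.

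Bray's comparison accounts for the volume that is lost in this way at one pole. The new difficulty is that a competitor might collect volume at both poles. In Section \ref{sec:stable} we use stability to show that a minimizer is star-shaped in one of the two hemispheres. In Section \ref{sec:deformation} we show that rounding off that hemisphere does not, to first order, decrease the volume that a given area can enclose. The relevant hemisphere may change during the deformation, so we work with two parameters.

\section{Definitions and Notation} \label{sec:def}

Throughout, $n \geq 3$, $m = n-1$, and $\omega$ is the area of the unit sphere $\S^m$. We write $P_g(\Omega)$ for the perimeter of a Borel set $\Omega$ and identify sets that differ by a null set. A set is an \emph{isoperimetric region} if it has the least perimeter among all sets of its volume.

A \emph{rotationally symmetric} metric on $\S^n$ has the form $g = dr^2 + \phi(r)^2 g_{\S^m}$ with $r \in (0, \ell)$ away from the two \emph{poles} $o_- = \{r = 0\}$ and $o_+ = \{r = \ell\}$. The level sets $S_r$ of $r$ are the \emph{slices}. The regions $\{r < r_0\}$ and $\{r > r_0\}$ are the \emph{polar caps}. Primes denote derivatives in $r$. Let
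\[
K = -\frac{\phi''}{\phi}, \qquad k = \frac{1 - (\phi')^2}{\phi^2}, \qquad \delta = k - K.
\]
Thus $K$ is the curvature of the planes that contain $\partial_r$, and $k$ is that of the planes tangent to the slices. The scalar curvature is $\Scal = 2mK + m(m-1)k$, and
\begin{equation} \label{eq:kprime}
k' = -\frac{2\phi'}{\phi}\, \delta, \qquad (\phi^n \delta)' = -\frac{1}{2m}\, \phi^n \Scal'.
\end{equation}

From now on, $g$ is as in Theorem \ref{thm:main}. Since $K>0$, the function $\phi$ is strictly concave. The slice where it is maximal is the \emph{equator}. We scale $g$ so that $\phi = 1$ there. Integrating the second identity in \eqref{eq:kprime} from either pole, we find that
\begin{equation} \label{eq:delta}
\delta \geq 0.
\end{equation}
Moreover, $\delta > 0$ away from the poles if neither pole has a neighborhood on which $\Scal$ is constant. By the first identity, $k$ is non-increasing from each pole to the equator.

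Let $t \in \R$ be the coordinate with $dt = dr/\phi$ that vanishes on the equator. We regard $\phi, k, \delta$ also as functions of $t$ and use dots for derivatives in $t$. With $p = 1/\phi$,
\begin{equation} \label{eq:p}
g = p^{-2} (dt^2 + g_{\S^m}), \qquad \dot p = -\phi' p, \qquad p^2 - \dot p^2 = k, \qquad p - \ddot p = \phi\delta.
\end{equation}
Our hypotheses are unchanged if we \emph{exchange the poles}, that is, replace $t$ by $-t$.

Given $A \in (0, \omega]$, let $t_-(A) \leq 0 \leq t_+(A)$ be the positions of the slices of area $A$. We let
\[
V_-(A) = \vol_g (\{t < t_-(A)\}), \quad V_+(A) = \vol_g(\{t > t_+(A)\}), \quad V_* = \max \{V_-, V_+\}.
\]
Using $s = \phi$ as the radial variable in the respective hemisphere, we have that
\begin{equation} \label{eq:Vpm}
V_\pm (A) = \int_0^{(A/\omega)^{1/m}} \frac{\omega s^m}{\sqrt{1 - k s^2}} \, ds, \qquad \frac{dV_\pm}{dA} \geq \frac{1}{m} \Big(\frac{A}{\omega}\Big)^{1/m}.
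\end{equation}

Fix $e \in \S^m$ and let $\theta \in [0, \pi]$ be the distance from $e$ in $\S^m$. The \emph{axis} is the closed geodesic formed by the poles and $\{\theta = 0\} \cup \{\theta = \pi\}$. A set is \emph{symmetrized} if it has the form $\{\theta < \Theta(r)\}$. A set $\Omega$ that is neither null nor of full measure is a \emph{local minimizer} if $P(\Omega) \leq P(\Omega')$ for all $\Omega'$ of the same volume that are sufficiently close to $\Omega$ in $L^1$.

On $\Sigma = \partial\Omega$, we denote by $\nu$ the outward unit normal, by $\II$ the second fundamental form, and by $H = mh$ the mean curvature. The sign is such that $H>0$ for small balls. We let
\[
u = \phi \, \langle \partial_r, \nu \rangle, \qquad L = \Delta_\Sigma + |\II|^2 + \Ric(\nu, \nu),
\]
\[
\Q(f) = \int_\Sigma |\nabla f|^2 - (|\II|^2 + \Ric(\nu, \nu)) f^2.
\]
The same notation is used for the metrics $g_{\alpha, \beta}$ introduced next, each with its own $r$ and $\phi$. The coordinate $t$ is common to all of them.

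\section{A version of Bray's conformal comparison with round caps} \label{sec:filling}

Given $\tau \in \R$, let $p^\tau$ be the solution of $\ddot y = y$ that agrees with $p$ to first order at $\tau$. By \eqref{eq:p},
\[
p^\tau(t) = \sqrt{k(\tau)} \cosh (t - t_\tau) \quad \text{where} \quad \tanh (\tau - t_\tau) = - \phi'|_{t = \tau}.
\]
Hence $g^\tau := (p^\tau)^{-2} (dt^2 + g_{\S^m})$ is a round metric of curvature $k(\tau)$. After scaling to the unit sphere, $z_\tau := \tanh(t - t_\tau)$ is its height function, with $z_\tau = 1$ at $o_+$. The number $c_\tau := z_\tau(\tau)$ has the same sign as $\tau$.

For $-\infty \leq \alpha \leq \beta \leq \infty$, we define
\[
g_{\alpha, \beta} := \begin{cases} g^\alpha & \text{on } \{t < \alpha\}, \\ g & \text{on } \{\alpha \leq t \leq \beta\}, \\ g^\beta & \text{on } \{t > \beta\}. \end{cases}
\]
In particular, $g_{\tau, \tau} = g^\tau$ and $g_{-\infty, \infty} = g$. We abbreviate the corresponding perimeter and volume by $P_{\alpha, \beta}$ and $\vol_{\alpha, \beta}$.

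\begin{lemma} [Cf. \protect{\cite[Proposition 3.1]{EM}}] \label{lem:filling}
The metrics $g_{\alpha, \beta}$ have the following properties:
\begin{enumerate}[(a)]
\item They are $C^{1,1}$, and smooth up to the slices $\{t = \alpha\}$ and $\{t = \beta\}$ from either side. On each piece, $k \geq K > 0$.
\item If $[\alpha', \beta'] \subset [\alpha, \beta]$, then $g_{\alpha', \beta'} \leq g_{\alpha, \beta}$. If $\delta > 0$ away from the poles, then $g_{\alpha, \beta} < g$ wherever $t$ is finite and $t \notin [\alpha, \beta]$.
\item If $\alpha < 0 < \beta$, then $\phi' > 0$ on $\{t<0\}$, $\phi'<0$ on $\{t>0\}$, and the scalar curvature is non-increasing from each pole to $\{t = 0\}$, including at its jumps.
\item If $\alpha < \beta < \infty$, there is a constant $\lambda \geq 0$ such that, uniformly as $s \searrow 0$,
\[
g_{\alpha, \beta - s} = (1 - 2 s \lambda \eta + o(s)) \, g_{\alpha, \beta} \quad \text{where} \quad \eta := (z_\beta - c_\beta)_+.
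\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the construction and \eqref{eq:delta}. For (c), note that $\Scal = nmk - 2m\delta$, that $k$ is continuous, and that $\delta$ vanishes on the round caps. Next, write $g_{\alpha, \beta} = p_{\alpha, \beta}^{-2} (dt^2 + g_{\S^m})$. By \eqref{eq:p} and variation of constants,
\[
p_{\alpha, \beta}(t) = p(t) + \int_\beta^\infty (\phi\delta)(\sigma) \, (\sinh(t - \sigma))_+ \, d\sigma + \int_{-\infty}^\alpha (\phi\delta)(\sigma) \, (\sinh(\sigma - t))_+ \, d\sigma.
\]
This gives (b). It also gives (d), because for $t \geq \beta$,
\[
\frac{\sinh(t - \beta)}{p^\beta(t)} = \frac{\cosh(\beta - t_\beta)}{\sqrt{k(\beta)}} \, (z_\beta - c_\beta). \qedhere
\]
\end{proof}

We will maximize volume for given area. To do so, we need to specify the smaller side of a hypersurface in a way that is stable under the deformation. Fix $A \in (0, \omega)$ and let
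\[
\D := \{ (\alpha, \beta) \in \R^2 : \alpha \leq \beta, \ \alpha \leq t_+(A), \ \beta \geq t_-(A) \}.
\]
For $(\alpha, \beta) \in \D$, let $\tau$ be the point of $[\alpha, \beta]$ closest to $0$. Then $t_-(A) \leq \tau \leq t_+(A)$ and $g^\tau \leq g_{\alpha, \beta}$.

\begin{definition} \label{def:admissible}
A set $\Omega$ is admissible for $(\alpha, \beta)$ and $A$ if
\[
P_{\alpha, \beta}(\Omega) \leq A \quad \text{and} \quad \vol_{g^\tau} (\Omega) \leq \tfrac12 \vol_{g^\tau}(\S^n).
\]
We let $U(\alpha, \beta)$ be the supremum of $\vol_{\alpha, \beta}(\Omega)$ over all admissible sets.
\end{definition}

The great spheres of $g^\tau$ have area $\omega k(\tau)^{-m/2} \geq \omega \phi(\tau)^m \geq A$. The first inequality is strict unless $\tau = 0$, in which case the second is strict. By the isoperimetric inequality on the round sphere, \emph{the volume condition in Definition \ref{def:admissible} holds with strict inequality for every admissible set}.

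\begin{lemma} \label{lem:maximizer}
The function $U$ is upper semicontinuous on $\D$. For each $(\alpha, \beta) \in \D$, the value $U(\alpha, \beta)$ is attained by a symmetrized set $\Omega$. This set is a local minimizer for $g_{\alpha, \beta}$.
\end{lemma}

\begin{proof}
The metrics $g_{\alpha, \beta}$ and $g^\tau$ depend continuously on $(\alpha, \beta)$ in the uniform norm. Upper semicontinuity and the existence of a maximizer follow from compactness in $BV$ and lower semicontinuity of perimeter. By Proposition \ref{prop:symm}, we may take the maximizer $\Omega$ to be symmetrized.

Suppose that $\Omega'$ is close to $\Omega$ in $L^1$, has the same volume, and has less perimeter. Add to $\Omega'$ a very small ball about a point where $\Omega'$ has density zero. Since the volume condition is strict for $\Omega$, the result is admissible. It has more volume than $\Omega$, a contradiction.
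\end{proof}

\section{Stable boundaries are star-shaped in one hemisphere} \label{sec:stable}

In this section, $\Omega$ is a symmetrized local minimizer for $g$ or for $g_{\alpha, \beta}$ with $\alpha, \beta$ finite. By Proposition \ref{prop:regularity}, we may take $\Omega$ to be open, with $\Sigma = \partial \Omega$ a closed $C^2$ hypersurface of constant mean curvature such that
\begin{equation} \label{eq:stability}
\Q(f) \geq 0 \quad \text{for all Lipschitz functions } f \text{ with } \int_\Sigma f = 0.
\end{equation}

\begin{lemma} \label{lem:arc}
The hypersurface $\Sigma$ is connected. Either it is a slice, or it is generated by an arc with both ends on the axis, along whose interior $r$ has non-vanishing derivative.
\end{lemma}

\begin{proof}
Since $\Ric > 0$, we have $\Q(f) < 0$ for every non-zero locally constant function $f$. By \eqref{eq:stability}, $\Sigma$ is connected. It is therefore generated by one curve in the $(r, \theta)$-plane, which is either a loop or an arc with ends on the axis.

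The indicator function of $\Omega$ changes its value wherever this curve crosses a line $\{r = r_0\}$ transversally. As $\Omega$ is symmetrized, Sard's theorem shows that almost every value of $r$ is taken at most once. Thus $r$ is monotone along the curve, and the curve is not a loop.

Suppose that the derivative of $r$ vanishes at an interior point. By monotonicity, so does the second derivative. Then $\Sigma$ and the slice through that point have the same mean curvature. Their generating curves solve the same second order differential equation with the same initial data. The coefficients of this equation are Lipschitz, so $\Sigma$ is that slice.
\end{proof}

The function $\psi = \phi' - hu$ in the next proof is the test function of J. L. Barbosa, M. do Carmo, and J. Eschenburg \cite{BdCE}. Up to a constant factor, it is also the speed of the flow in \cite{GLW}. The sign condition on $\Scal'$ that we use in each hemisphere is the one in \cite{Brendle}.

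\begin{proposition} \label{prop:star}
Assume that $\alpha < 0 < \beta$, that $H \geq 0$, and that $\vol_{g^0}(\Omega) < \frac12 \vol_{g^0}(\S^n)$. After exchanging the poles if necessary, we have that
\begin{equation} \label{eq:star}
u \geq 0 \ \text{ on } \Sigma \cap \{t > 0\} \quad \text{and} \quad o_+ \notin \Omega.
\end{equation}
\end{proposition}

\begin{proof}
If $\Sigma \subset \{t \leq 0\}$, the hemisphere $\{t>0\}$ is either contained in $\Omega$ or disjoint from it. The volume assumption excludes the first case, so \eqref{eq:star} holds. The case $\Sigma \subset \{t \geq 0\}$ is the same after exchanging the poles.

We may thus assume that $\Sigma_- = \Sigma \cap \{t<0\}$ and $\Sigma_+ = \Sigma \cap \{t>0\}$ are both non-empty. By Lemma \ref{lem:arc}, $\Sigma$ meets the equator transversally in a single $(m-1)$-sphere $\Gamma$, on which $u$ is constant. Exchanging the poles changes the sign of $u$, so we may assume that $u \geq 0$ on $\Gamma$.

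Suppose that $u < 0$ somewhere on $\Sigma_+$. Let $f_+ = (-u)_+$ on $\Sigma_+$ and $f_+ = 0$ elsewhere. This function is Lipschitz and not identically zero. We have $\phi' < 0$ on $\Sigma_+$, $h \geq 0$, and $K > 0$. Hence \eqref{eq:Lu} gives
\[
\Q(f_+) = \int_\Sigma f_+ \, Lu = m \int_\Sigma f_+ \, (h \phi' + K u) < 0.
\]

Next, let $\psi = \phi' - hu$ and note that $\psi = -hu \leq 0$ on $\Gamma$. Let $f_- = \max\{\psi, 0\}$ on $\Sigma_-$ and $f_- = 0$ elsewhere. This function is Lipschitz as well. It is not identically zero because, by \eqref{eq:Minkowski},
\[
m \int_{\Sigma_-} \psi = \int_\Gamma \phi \, |\nabla r| > 0.
\]
By \eqref{eq:Lpsi} and Lemma \ref{lem:filling} (c), $L\psi$ is a non-negative measure on $\Sigma_-$. Therefore
\[
\Q(f_-) = - \int_\Sigma f_- \, L\psi \leq 0.
\]
Choose $\mu>0$ such that $f = f_+ - \mu f_-$ has mean zero. Then $\Q(f) = \Q(f_+) + \mu^2 \Q(f_-) < 0$, contrary to \eqref{eq:stability}. It follows that $u \geq 0$ on $\Sigma_+$.

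Finally, if $o_+ \in \Omega$, then $\nu = -\partial_r$ at the point of $\Sigma$ closest to $o_+$. This point lies in $\Sigma_+$ and $u<0$ there, which is impossible.
\end{proof}

\section{The deformation argument} \label{sec:deformation}

\subsection{An inequality for two balls in the round sphere}

Let $o$ be a point of the unit sphere $\S^n \subset \R^{n+1}$ and let $z = \langle x, o \rangle$. For $c \in (-1, 1)$, let $C = \{z > c\}$ and $\eta = (z - c)_+$. We denote by $\partial_r$ the unit vector field along the meridians that points towards $o$.

\begin{lemma} \label{lem:twoballs}
Let $B \subset \S^n$ be an open geodesic ball whose boundary has mean curvature $H > 0$. Assume that either
\begin{enumerate}[(a)]
\item $c \leq 0$, or
\item $c > 0$, $o \notin B$, and $\langle \partial_r, \nu \rangle \geq 0$ on $(\partial B \cap C) \setminus \{o\}$.
\end{enumerate}
Then
\[
m \int_{\partial B} \eta \geq n H \int_B \eta.
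\]
\end{lemma}

\begin{proof}
Let $q$ be the center of $B$ and $\rho < \pi/2$ its radius, so that $H = m \cot \rho$. Let $\xi = \langle x, q \rangle$ and $\zeta = (\xi - \cos \rho)_+$. In the sense of measures,
\begin{align*}
(\Delta + n) \zeta &= \sin \rho \ \CH^m \lfloor \partial B - n \cos \rho \ \CH^n \lfloor B, \\
(\Delta + n) \eta &= \sqrt{1 - c^2} \ \CH^m \lfloor \partial C - n c \ \CH^n \lfloor C.
\end{align*}
Since $\eta$ and $\zeta$ are Lipschitz, $\int \eta \, (\Delta + n) \zeta = \int \zeta \, (\Delta + n) \eta$. That is,
\begin{equation} \label{eq:reciprocity}
\frac{\sin \rho}{m} \left( m \int_{\partial B} \eta - n H \int_B \eta \right) = \sqrt{1 - c^2} \int_{\partial C} \zeta - n c \int_C \zeta.
\end{equation}
This settles case (a).

In case (b), we claim that $\partial_r \zeta \leq 0$ on $C$. Let $d \geq \rho$ be the distance between $o$ and $q$. Use polar coordinates about $o$, with distance $s$ and with angle $\vartheta \in [0, \pi]$ measured from the direction of $q$. On $C$ we have $s < \pi/2$ and
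\[
\xi = \cos d \cos s + \sin d \sin s \cos \vartheta, \qquad \partial_r \xi = \cos d \sin s - \sin d \cos s \cos \vartheta.
\]
For fixed $s$, the function $\partial_r \xi$ is non-decreasing in $\vartheta$. Moreover, $\xi \leq \cos \rho$ at $\vartheta = \pi/2$. Starting from a point of $B \cap C$ and increasing $\vartheta$, we therefore reach a point of $\partial B \cap C$. There, $\partial_r \xi \leq 0$ by assumption, since $\nu$ is a negative multiple of $\nabla \xi$. The claim follows.

By the claim, the mean value of $\zeta$ on $C$ is at most its mean value on $\partial C$. Also,
\[
n c \, \CH^n(C) \leq n \int_C z = - \int_C \Delta z = \sqrt{1 - c^2} \ \CH^m (\partial C).
\]
Thus the right hand side of \eqref{eq:reciprocity} is non-negative.
\end{proof}

\subsection{Enlarging a round cap}

We fix $A \in (0, \omega)$ as in Section \ref{sec:filling}.

\begin{proposition} \label{prop:descent}
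Let $(\alpha, \beta) \in \D$. If $\max\{\alpha, t_-(A)\} < \beta \leq 0$, then
\begin{equation} \label{eq:descent}
U(\alpha, \beta - s) \geq U(\alpha, \beta) - o(s) \quad \text{as } s \searrow 0.
\end{equation}
If $\alpha < 0 < \beta$, then either \eqref{eq:descent} holds, or $U(\alpha + s, \beta) \geq U(\alpha, \beta) - o(s)$ as $s \searrow 0$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the maximizer from Lemma \ref{lem:maximizer}. Geometric quantities refer to $g_{\alpha, \beta}$. First, we have that $H > 0$. Otherwise, pushing $\Sigma$ outwards would increase the volume and decrease the area: to first order if $H<0$, and to second order if $H = 0$, since $\Q(1) < 0$.

If $\alpha < 0 < \beta$, we use Proposition \ref{prop:star} and exchange the poles if necessary, so that \eqref{eq:star} holds. It remains to prove \eqref{eq:descent} in both cases. Let $C = \{t > \beta\}$ and let $\eta$ be as in Lemma \ref{lem:filling} (d). We claim that
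\begin{equation} \label{eq:Qsign}
m \int_\Sigma \eta \geq n H \int_\Omega \eta.
\end{equation}

Assume first that $\Sigma \cap C = \emptyset$. Then $\Omega \cap C = \emptyset$. Indeed, if $\beta > 0$, this is because $o_+ \notin \Omega$. If $\beta \leq 0$, it is because $\tau = \beta$ and $C$ has at least half of the volume of $g^\beta$. Both sides of \eqref{eq:Qsign} then vanish.

Assume now that $\Sigma \cap C \neq \emptyset$. By Lemma \ref{lem:arc}, $\Sigma \cap C$ is a connected hypersurface of revolution in the round metric $g^\beta$ that meets the axis. By Lemma \ref{lem:umbilic}, it lies in the boundary of a geodesic ball $B$ of $g^\beta$ with the same outward normal. Since $\partial B \cap C$ is connected, it follows that $\Sigma \cap C = \partial B \cap C$ and $\Omega \cap C = B \cap C$. The inequality \eqref{eq:Qsign} is scale invariant, and $c_\beta$ has the sign of $\beta$. Thus Lemma \ref{lem:twoballs} gives \eqref{eq:Qsign}.

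Let $\Omega_\sigma$ be the image of $\Omega$ under the flow of a smooth vector field that changes its volume at unit rate at $\sigma = 0$. By Lemma \ref{lem:filling} (d),
\begin{align*}
P_{\alpha, \beta - s}(\Omega_\sigma) &\leq A + H \sigma - s \lambda m \int_\Sigma \eta + o(s + |\sigma|), \\
\vol_{\alpha, \beta - s}(\Omega_\sigma) &= U(\alpha, \beta) + \sigma - s \lambda n \int_\Omega \eta + o(s + |\sigma|).
\end{align*}
We can choose $\sigma = s \lambda m H^{-1} \int_\Sigma \eta + o(s)$ such that the perimeter is at most $A$. The volume condition in Definition \ref{def:admissible} is strict for $\Omega$, so $\Omega_\sigma$ is admissible for $(\alpha, \beta - s)$ when $s$ is small. By \eqref{eq:Qsign}, its volume is at least $U(\alpha, \beta) - o(s)$.
\end{proof}

\subsection{The volume comparison}

\begin{theorem} \label{thm:comparison}
Let $A \in (0, \omega)$. Then $U(\alpha, \beta) \leq V_*(A)$ for all $(\alpha, \beta) \in \D$.
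\end{theorem}

\begin{proof}
We write $t_- = t_-(A)$ and distinguish four cases.

(a) Assume that $t_- \leq \alpha \leq \beta \leq 0$. Let $\epsilon > 0$. The upper semicontinuous function $\beta' \mapsto U(\alpha, \beta') - \epsilon \beta'$ attains its maximum on $[\alpha, \beta]$. By Proposition \ref{prop:descent}, this can only happen at $\beta' = \alpha$. Letting $\epsilon \searrow 0$, we obtain that
\[
U(\alpha, \beta) \leq U(\alpha, \alpha).
\]
By the isoperimetric inequality for the round metric $g^\alpha$, the number $U(\alpha, \alpha)$ is the integral in \eqref{eq:Vpm} with $k$ replaced by the constant $k(\alpha)$. Since $k \geq k(\alpha)$ on $\{t \leq t_-\}$, we conclude that $U(\alpha, \beta) \leq V_-(A)$.

(b) Assume that $\alpha < t_- \leq \beta \leq 0$. Here we use Bray's argument. Let $B = \{t < t_-\}$. This is a geodesic ball of $g^{t_-}$ with boundary area $A$ that is smaller than a hemisphere. Hence $\vol_{t_-, \beta}(B) = U(t_-, t_-)$. We have $g_{t_-, \beta} \leq g_{\alpha, \beta} \leq g$, and the first two of these metrics agree outside of $B$. If $\Omega$ is admissible for $(\alpha, \beta)$, then it is admissible for $(t_-, \beta)$, and
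\begin{align*}
\vol_{\alpha, \beta}(\Omega) &\leq \vol_{t_-, \beta}(\Omega) + \vol_{\alpha, \beta}(B) - \vol_{t_-, \beta}(B) \\
&\leq U(t_-, \beta) + V_-(A) - U(t_-, t_-).
\end{align*}
By (a), $U(t_-, \beta) \leq U(t_-, t_-)$. Thus $U(\alpha, \beta) \leq V_-(A)$.

(c) If $\alpha \geq 0$, then exchanging the poles in (a) and (b) gives $U(\alpha, \beta) \leq V_+(A)$.

(d) Assume that $\alpha < 0 < \beta$. Let $\epsilon>0$ and let $(\alpha', \beta')$ maximize $U(\alpha', \beta') - \epsilon (\beta' - \alpha')$ on the rectangle $[\alpha, 0] \times [0, \beta]$. By Proposition \ref{prop:descent}, we have $\alpha' = 0$ or $\beta' = 0$. The previous cases now give
\[
U(\alpha, \beta) - \epsilon (\beta - \alpha) \leq U(\alpha', \beta') \leq V_*(A).
\]
We let $\epsilon \searrow 0$.
\end{proof}

\begin{corollary} \label{cor:comparison}
Let $A \in (0, \omega)$, $\beta \in [t_-(A), \infty]$, and $\tau = \min\{\beta, 0\}$. If $P_{-\infty, \beta}(\Omega) \leq A$ and $\vol_{g^\tau}(\Omega) \leq \frac12 \vol_{g^\tau}(\S^n)$, then $\vol_{-\infty, \beta}(\Omega) \leq V_*(A)$.
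\end{corollary}

\begin{proof}
By Lemma \ref{lem:filling} (b), $\Omega$ is admissible for $(-j, \min\{\beta, j\})$ for all large $j$. We apply Theorem \ref{thm:comparison} and let $j \to \infty$.
\end{proof}

\section{Polar caps are the isoperimetric regions} \label{sec:proof}

\subsection{Polar caps are isoperimetric}

Let $\Omega$ be a set of finite perimeter with $0 < \vol_g(\Omega) < \vol_g(\S^n)$, and let $A = P_g(\Omega)$. We have to find a polar cap of the same volume with perimeter at most $A$.

Every polar cap has perimeter at most $\omega$, so we may assume that $A < \omega$. The complement of a polar cap is a polar cap. Replacing $\Omega$ by its complement if necessary, we may therefore assume that $\vol_{g^0}(\Omega) \leq \frac12 \vol_{g^0}(\S^n)$.

Corollary \ref{cor:comparison} with $\beta = \infty$ shows that $\vol_g(\Omega) \leq V_-(A)$ or $\vol_g(\Omega) \leq V_+(A)$. In the first case, the cap about $o_-$ of volume $\vol_g(\Omega)$ is contained in $\{t < t_-(A)\}$, so its perimeter is at most $A$. The second case is analogous. This proves the first assertion of Theorem \ref{thm:main}.

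\subsection{The uniqueness argument}

We now assume that $\delta > 0$ away from the poles. Let $\Omega$ be an isoperimetric region of volume $V$ and perimeter $A$. Note that $A \leq \omega$. The symmetrization of $\Omega$ is also isoperimetric, and it is a polar cap only if $\Omega$ is. We may thus assume that $\Omega$ is symmetrized.

By Lemma \ref{lem:filling} (b), $g^0 < g$ away from the equator and the poles. If $P_{g^0}(\Omega) \geq \omega$, then $P_{g^0}(\Omega) = P_g(\Omega)$. The boundary of $\Omega$ then lies in the equator and we are done. Otherwise, passing to the complement and replacing $e$ by $-e$ if necessary, we have that
\[
\vol_{g^0}(\Omega) < \tfrac12 \vol_{g^0}(\S^n).
\]
Since no polar cap of volume $V$ has perimeter less than $A$, we also have that
\begin{equation} \label{eq:Vlarge}
V \geq V_*(A).
\end{equation}
It follows that $H \geq 0$. Indeed, if $H<0$, then pushing $\Sigma$ slightly outwards gives a set of perimeter less than $A$ and volume greater than $V_*(A)$, contrary to Corollary \ref{cor:comparison}. By Proposition \ref{prop:star}, we may assume that \eqref{eq:star} holds.

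Suppose that $\Sigma$ is not a slice. Let $t_1 \in (-\infty, \infty]$ be the maximum of $t$ on $\Sigma$, and let $r_1$ be the corresponding value of $r$. As $o_+ \notin \Omega$, the set $\Omega$ is a proper subset of $\{t < t_1\}$. By \eqref{eq:Vlarge}, we have $t_1 > t_-(A)$.

By Lemma \ref{lem:arc}, for $r$ slightly less than $r_1$, the set $\Omega \cap S_r$ is a cap of angle $\Theta(r)$. As $r \nearrow r_1$, either $r_1 < \ell$ and $\Theta \to 0$, or $r_1 = \ell$, $\phi \to 0$, and $\Theta \to \pi/2$. In both cases,
\begin{equation} \label{eq:ratio}
\frac{\CH^m(\Omega \cap S_r)}{\CH^{m-1}(\Sigma \cap S_r)} = \frac{\phi(r)}{\sin^{m-1} \Theta} \int_0^\Theta \sin^{m-1} \theta \, d\theta \to 0.
\end{equation}

Let $\beta \in (t_-(A), t_1)$ and write $g_{-\infty, \beta} = w^{-2} g$. Then $w = 1$ on $\{t \leq \beta\}$ and $w > 1$ on $\{\beta < t < \infty\}$. Let
\begin{align*}
x &:= A - P_{-\infty, \beta}(\Omega) = \int_\Sigma (1 - w^{-m}) > 0, \\
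y &:= V - \vol_{-\infty, \beta}(\Omega) = \int_\Omega (1 - w^{-n}).
\end{align*}
We have $1 - w^{-n} \leq 2 (1 - w^{-m})$. The co-area formula and \eqref{eq:ratio} show that $x \to 0$ and $y/x \to 0$ as $\beta \nearrow t_1$.

For $\beta$ close to $t_1$, the set $\Omega$ satisfies the volume condition of Corollary \ref{cor:comparison}. If $t_1 > 0$, this is because we may take $\beta>0$, so that $\tau = 0$. If $t_1 \leq 0$, then $\{t < t_1\}$ is at most a hemisphere of $g^{t_1}$. The condition thus holds strictly for $g^{t_1}$, and hence also for $g^\beta$.

We apply Corollary \ref{cor:comparison} with $A - x$ in place of $A$. Using \eqref{eq:Vpm} and \eqref{eq:Vlarge}, we obtain that
\[
V - y \leq V_*(A - x) \leq V_*(A) - c x \leq V - c x,
\]
where $c > 0$ does not depend on $\beta$. This is incompatible with $y/x \to 0$. Hence $\Sigma$ is a slice and $\Omega$ is a polar cap. The proof of Theorem \ref{thm:main} is complete. \qed

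\subsection{Ellipsoids}

\begin{proof}[Proof of Corollary \ref{cor:ellipsoid}]
Parametrize a meridian of $E_b$ by $|x| = \sin \vartheta$ and $x_{n+1} = b \cos \vartheta$. Let $D^2 = \cos^2 \vartheta + b^2 \sin^2 \vartheta$. The principal curvatures are $b D^{-3}$ along the meridian and $b D^{-1}$ along the slices. Thus $K = b^2 D^{-4}$ and $k = b^2 D^{-2}$.

If $b>1$, both are positive and strictly decreasing from the poles to the equator, so Theorem \ref{thm:main} applies. The two polar caps of a given volume are congruent, so both are isoperimetric.

If $b<1$, then $\delta < 0$ away from the poles. A first spherical harmonic $f$ on a slice has mean zero and satisfies $\Q(f) = m \delta \int f^2 < 0$. Thus no polar cap is isoperimetric.
\end{proof}

\begin{remark}
The last computation shows that a slice can bound an isoperimetric region only if $\delta \geq 0$ along it, as observed in \cite{GLW, LW}. Beyond its consequence \eqref{eq:delta}, we use the monotonicity of $\Scal$ only for the function $f_-$ in the proof of Proposition \ref{prop:star}. We do not know whether the first assertion of Theorem \ref{thm:main} holds for all positively curved rotationally symmetric metrics with $\delta \geq 0$.
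\end{remark}

\appendix

\section{Standard Formulae} \label{sec:formulae}

Let $\Phi' = \phi$ and let $X = \phi \, \partial_r$ be the gradient of $\Phi$. The covariant derivative of $X$ is $\phi'$ times the identity, and $\Ric(X, \cdot) = mK \langle X, \cdot \rangle$. On a hypersurface $\Sigma$, with $\nabla$ denoting the tangential derivative,
\[
\nabla^2 \Phi = \phi' g|_\Sigma - u \, \II, \qquad \nabla u = \II(\nabla \Phi), \qquad \nabla \phi' = - K \nabla \Phi,
\]
and $\Ric(\nu, \nu) = mK + (m-1) \delta |\nabla r|^2$.

\begin{lemma}
Let $\Sigma$ have constant mean curvature $H = mh$ and let $\psi = \phi' - hu$. Then
\begin{align}
\Delta_\Sigma \Phi &= m \psi, \label{eq:Minkowski} \\
Lu &= m (h \phi' + K u), \label{eq:Lu} \\
L\psi &= (|\II|^2 - m h^2) \, \phi' - \frac{1}{2m} \, \phi \Scal' \, |\nabla r|^2. \label{eq:Lpsi}
\end{align}
Note that $|\II|^2 \geq mh^2$.
\end{lemma}

\begin{proof}
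The first identity is the trace of the formula for $\nabla^2 \Phi$. By the Codazzi equation,
\[
\Delta_\Sigma u = \Ric(\nu, \nabla \Phi) + H \phi' - |\II|^2 u.
\]
Since $\nabla \Phi + u \nu = X$, this gives \eqref{eq:Lu}. Next, $\Delta_\Sigma \phi' = - mK \psi - \phi K' |\nabla r|^2$, so that
\[
L \phi' = mhKu + |\II|^2 \phi' + \big( (m-1) \delta \phi' - \phi K' \big) |\nabla r|^2.
\]
By \eqref{eq:kprime}, the expression in parentheses equals $-\phi \Scal'/(2m)$. Subtracting $h \, Lu$, we obtain \eqref{eq:Lpsi}.
\end{proof}

These identities hold weakly for the hypersurfaces in Lemma \ref{lem:arc} that are not slices, also when the metric is $g_{\alpha, \beta}$. Indeed, away from the axis such a hypersurface crosses $\{t = \alpha\}$ and $\{t = \beta\}$ transversally, if at all. The vector fields $\nabla \Phi$ and $\nabla u$ are continuous there, so \eqref{eq:Minkowski} and \eqref{eq:Lu} acquire no singular terms. The field $\nabla \phi' = -K \nabla \Phi$ jumps. Since $k$ is continuous, the jump of $\Scal$ is $2m$ times that of $K$. Hence \eqref{eq:Lpsi} holds with $\Scal'$ interpreted as a measure.

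\begin{lemma} \label{lem:umbilic}
A connected $C^2$ hypersurface of revolution in a round sphere that has constant mean curvature and meets the axis is contained in a geodesic sphere.
\end{lemma}

\begin{proof}
Let $\varrho$ be the radius of the orbits and $\kappa$ the principal curvature in the directions tangent to them. The principal curvature of the generating curve is $mh - (m-1)\kappa$. Along this curve, the Codazzi equation reads $d\kappa = m(h - \kappa) \, d\varrho/\varrho$. Thus $\varrho^m (\kappa - h)$ is constant. It tends to zero at the axis, so the hypersurface is totally umbilic.
\end{proof}

\section{Symmetrization and the regularity of minimizers} \label{sec:regularity}

The \emph{symmetrization} of a set $\Omega$ is obtained by replacing each $\Omega \cap S_r$ by the cap $\{\theta < \Theta(r)\}$ of the same measure. It does not depend on which of the metrics $g_{\alpha, \beta}$ is used.

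\begin{proposition}[\cite{MHowH}] \label{prop:symm}
For each of the metrics $g_{\alpha, \beta}$, symmetrization preserves volume and does not increase perimeter.
\end{proposition}

The result in \cite{MHowH} applies to smooth warped products. The same proof covers the metrics $g_{\alpha, \beta}$, which are in any case uniform limits of smooth rotationally symmetric metrics in their conformal class.

We also use the standard regularity theory for volume-constrained minimizers in $C^{1,1}$ metrics; see \cite{Morgan} and \cite[Part III]{Maggi}. It is local and applies to local minimizers. The boundary is a $C^{1, \gamma}$ hypersurface of constant mean curvature outside a closed singular set of Hausdorff dimension at most $n-8$. Its tangent cones are area minimizing boundaries in $\R^n$, and a point at which some tangent cone is a hyperplane is regular.

\begin{proposition} \label{prop:regularity}
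Let $\Omega$ be a symmetrized local minimizer for $g$, or for $g_{\alpha, \beta}$ with $\alpha, \beta$ finite. Then $\Sigma = \partial \Omega$ is a closed $C^2$ hypersurface of constant mean curvature that satisfies \eqref{eq:stability}. On the slices $\{t = \alpha\}$ and $\{t = \beta\}$, we take for $\Ric(\nu, \nu)$ the smaller of its two one-sided values.
\end{proposition}

\begin{proof}
The singular set is invariant under the group $O(n-1)$ that fixes the axis. The orbits off the axis have dimension $n-2$, so all singular points lie on the axis. A tangent cone at such a point is $O(n-1)$-invariant. Off the axis, it is therefore a union of cones over round $(n-2)$-spheres. Such a cone is minimal only if it is the hyperplane orthogonal to the axis. Hence there are no singular points. The mean curvature equation has Lipschitz coefficients, so $\Sigma$ is $C^{2, \gamma}$ by Schauder theory. It is smooth away from the two slices.

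The inequality \eqref{eq:stability} is the usual second variation inequality \cite{BdCE}. To see that it applies to $g_{\alpha, \beta} = e^{2v} g^0$, write area and volume as integrals of $e^{mv}$ and $e^{nv}$ with respect to $g^0$. The function $v$ is $C^{1,1}$ and smooth up to each of the two slices from either side. By dominated convergence, area and volume have second order expansions along every smooth variation, given by the usual formulae. At points of the two slices, $\Ric(\nu, \nu)$ takes its value from the side into which the point moves. Replacing this value by the smaller one can only increase $\Q$.
\end{proof}

\end{document}
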